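# On approximation of Markov dependent sums by independent sums and infinitely divisible laws

Claude

*Autonomous unpublished manuscript*

We show that, outside an event of small probability, the first $n$ states of a regenerative Markov chain are a permutation of one short path and a *fixed* number of independent, identically distributed loops of *fixed* length. Every sum $S_n=\sum_{i=1}^n f(X_i)$ is therefore close in total variation to a sum of independent variables, with an explicit error bound that does not involve $f$. Under Doeblin's condition, loops of length of order $\log n$ suffice, and this order cannot be lowered. We deduce Kolmogorov's uniform limit theorem for stationary Doeblin chains and find its exact rate, which is $(n^{-1}\log n)^{2/3}$ rather than Arak's rate $n^{-2/3}$ for independent summands. For countable state spaces, we give a necessary and sufficient condition for the uniform limit theorem to hold.

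## 1. Introduction and the main results

Let $\mathbf X=\{X_i,i\ge1\}$ be a Markov chain with transition kernel $P$ on a measurable space $E$. For a measurable $f:E\to\mathbb R$, put $S_n=\sum_{i=1}^nf(X_i)$ and write $\mathcal LS_n$ for its distribution. The case $E=\{0,1\}$, $f(x)=x$ gives the Markov binomial distribution. We are interested in approximations to $\mathcal LS_n$ that require nothing of $f$.

For independent summands, this problem goes back to Kolmogorov (1956). Let $d_{\mathrm K}$ be the uniform distance between distribution functions, let $\mathcal D$ be the class of infinitely divisible laws, and understand products of measures as convolutions. Arak (1981) proved that, for every distribution $F$ on $\mathbb R$ and every $n\ge1$,

$$d_{\mathrm K}(F^n,\mathcal D):=\inf_{D\in\mathcal D}d_{\mathrm K}(F^n,D)\le Cn^{-2/3},\tag{1.1}$$

and Arak (1982) showed that this order is exact. Throughout, $C$ and $c$ denote positive absolute constants.

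For Markov chains, the approximating law has mostly been chosen to suit a particular situation. Erhardsson (1999) used compound Poisson laws for visits to rare sets, and Barbour and Lindvall (2006) used translated Poisson laws for integer-valued sums. Xia and Zhang (2009) approximated the Markov binomial distribution by a binomial or a negative binomial law, with explicit total variation bounds of order $n^{-1/2}$; see also Čekanavičius and Vellaisamy (2010) and the survey of Čekanavičius and Novak (2022). The published results closest to (1.1) that we know of concern special chains with two or three states (Šliogerė and Čekanavičius (2015, 2016), Čekanavičius and Liaudanskaitė (2024)). Classical regeneration does express $S_n$ through independent pieces. However, their number is random and depends on the pieces, so each refined limit theorem needs its own argument, as in Bolthausen (1980).

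Both approximations of Xia and Zhang (2009) are convolution powers. Our aim is to show that this reflects a general property of the trajectory itself, and to use that property to find the counterpart of (1.1) for Markov chains.

Suppose that

$$P(x,\cdot)\ge s(x)\nu(\cdot),\qquad x\in E,\tag{1.2}$$

for a distribution $\nu$ and a measurable $s:E\to[0,1]$. Following Athreya and Ney (1978) and Nummelin (1978), we mark time $i$ with probability $s(X_i)$. We draw $X_{i+1}$ from $\nu$ if $i$ is marked, and from the normalized remainder of $P(X_i,\cdot)$ otherwise. The set $R$ of marks cuts the trajectory into an initial piece of length $\tau=\min R$ and independent, identically distributed *tours*. Let $L$ be the length of a tour and $p_l=\mathbb P(L=l)$.

We call $\mathbf X$ *regenerative* if $\tau<\infty$ almost surely, $\mathbb EL<\infty$ and $\gcd\{l:p_l>0\}=1$. This covers all irreducible, aperiodic, positive recurrent chains on countable spaces. It also covers all chains satisfying *Doeblin's condition*

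$$P(x,\cdot)\ge\delta\nu(\cdot),\qquad x\in E,\tag{1.3}$$

with $0<\delta\le1$. Under (1.3) we always take $s\equiv\delta$, so the marks are independent.

For a nonempty subset $A$ of the cycle $\mathbb Z/k\mathbb Z$, let $w(A)$ be the product of $p_l$ over the lengths $l$ of its $|A|$ gaps. Put $z_k=\sum_Aw(A)$ and, when $z_k>0$, let $\Lambda_k=w/z_k$. To form a *$k$-loop*, draw $A$ from $\Lambda_k$ and fill each gap with an independent tour conditioned to have that length. A $k$-loop consists of exactly $k$ states. Finally, set

$$\theta_k=\mathbb P(\text{there is no } i\le k\text{ with } i,\,i+k\in R),\qquad \varepsilon_k=\theta_k+(z_k-1)^+ .$$

**Theorem 1.1.** *Let $n=r+mk$, and let $\mathbf X$ have any initial distribution. Let $\mathbf Y$ be the concatenation of a copy of $(X_1,\dots,X_r)$ and $m$ $k$-loops, all independent.*

1. *If $\mathbf X$ is regenerative, $z_k>0$ and $r\ge k$, then there is a coupling in which $(X_1,\dots,X_n)$ is a permutation of $\mathbf Y$ outside an event $\mathcal B$ with*
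$$\mathbb P(\mathcal B)\le m\varepsilon_k.\tag{1.4}$$
*Moreover, $z_k\to1$ and $\varepsilon_k\to0$, geometrically fast if $\tau$ and $L$ have finite exponential moments. Under (1.3), $\varepsilon_k=(1-\delta^2)^k$.*

2. *If (1.3) holds and $r\ge15k$, then there is such a coupling with*
$$\mathbb P(\mathcal B)\le5m\sqrt k\,e^{-\delta k/4}.\tag{1.5}$$

Let $\Delta(n,\delta)$ be the supremum of $d_{\mathrm K}(\mathcal LS_n,\mathcal D)$ over all stationary chains satisfying (1.3) and all measurable $f$. Define

$$\ell_\delta(x)=1+\frac{\log x}{\log(1/(1-\delta))}\quad(\delta<1),\qquad \ell_1(x)=1.$$

**Theorem 1.2.**

1. *For all $n\ge1$ and $0<\delta\le1$,*
$$\Delta(n,\delta)\le C\left(\frac{\ell_\delta(n)}n\right)^{2/3}.\tag{1.6}$$

2. *If $n\delta\ge C$, then*
$$\Delta(n,\delta)\ge c\left(\frac{\ell_\delta(n\delta)}n\right)^{2/3}.\tag{1.7}$$
*This remains true if only finite state spaces and indicator functions $f$ are allowed.*

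For countable $E$, call two states $x,x'$ *linked* if $P(x,y)P(x',y)>0$ for some $y$.

**Theorem 1.3.** *Let $\mathbf X$ be a stationary irreducible chain on a countable space. Then*
$$\lim_{n\to\infty}\ \sup_{f:E\to\mathbb R}d_{\mathrm K}(\mathcal LS_n,\mathcal D)=0\tag{1.8}$$
*if and only if any two states are joined by a finite sequence in which consecutive states are linked.*

***Remark 1.1.*** Let $G_k$ be the law of the sum of $f$ over a $k$-loop. Theorem 1.1 gives
$$d_{\mathrm{TV}}\big(\mathcal LS_n,(\mathcal LS_r)G_k^m\big)\le\mathbb P(\mathcal B).$$
One coupling serves for all $f$. It applies equally to vector-valued sums in any dimension, to empirical processes, and to every other symmetric function of the sample.

***Remark 1.2.*** By (3.2) below, loops of length $\lceil20\ell_\delta(n)\rceil$ give $\mathbb P(\mathcal B)\le5/n$ when $r\ge15k$. For large $n\delta$, no construction can use blocks shorter than $c\ell_\delta(n\delta)$.

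To see this, take the stationary chain on $[0,1]$ that is resampled uniformly with probability $\delta$ and otherwise stays put. Suppose that, with probability at least $1/2$, its first $n$ states are a permutation of independent blocks of lengths at most $k$. Entries of different blocks can coincide only at atoms of their laws, and the chain almost surely avoids these. So, with probability at least $1/2$, no value occurs more than $k$ times. The first $\lfloor n\delta/4\rfloor$ constant stretches end by time $n$ with probability at least $3/4$. Hence $(1-(1-\delta)^k)^{\lfloor n\delta/4\rfloor}\ge1/4$, which forces $(1-\delta)^k\le C/(n\delta)$.

***Remark 1.3.*** For fixed $\delta<1$, the exact order of $\Delta(n,\delta)$ is $(n^{-1}\log n)^{2/3}$. More generally, (1.6) and (1.7) have the same order uniformly over $\delta\ge n^{-a}$, for any fixed $a<1$. When $\delta=n^{-1+o(1)}$, we have not closed the gap between $\log n$ and $\log(n\delta)$. At $\delta=1$, (1.6) becomes (1.1), which we use in the proof.

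***Remark 1.4.*** A two-state chain with $P(0,1)=\alpha$ and $P(1,1)=\beta$ satisfies (1.3) with $\delta=1-|\beta-\alpha|$. Thus (1.5) and (1.6) apply to every stationary Markov binomial distribution with $\alpha,\beta\in(0,1)$.

***Remark 1.5.*** Stationarity cannot be dropped from Theorem 1.2. If every state leads in one step to a zero of $f$, then $S_n=f(X_1)$, which may have any distribution. Theorem 1.3 requires no rate of mixing.

## 2. Preliminary studies of loops and convolution powers

If $R\cap[1,n]$ is nonempty, its *profile* consists of its least element, the distance from its greatest element to $n$, and the multiset of its gaps. The empty set has a profile of its own. Let $Q_n$ be the law of the profile.

Let $Q_n\oplus\Lambda_k$ be the law obtained by adding to the multiset the gaps of an independent set with law $\Lambda_k$. This operation sends the profile of the empty set to an absorbing cemetery state. It is a Markov kernel, so it does not increase total variation distances.

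The use of loops is suggested by the familiar role of periodic boundary conditions in the transfer matrix method. The first lemma switches paths at their first coincidence, a device found in Karlin and McGregor (1959).

**Lemma 2.1.** *If $\mathbf X$ is regenerative, $n\ge k$ and $z_k>0$, then $d_{\mathrm{TV}}(Q_{n+k},Q_n\oplus\Lambda_k)\le\varepsilon_k$.*

**Proof.** For nonempty $T\subset\{1,\dots,n\}$, the probability that $R\cap[1,n]=T$ is
$$q_n(T)=\mathbb P(\tau=\min T)\,\mathbb P(L>n-\max T)\prod_{\text{gaps } l\text{ of }T}p_l.$$
Suppose that $T\subset\{1,\dots,n+k\}$ contains both $i$ and $i+k$ for some $i\le k$, and take the least such $i$. Define
$$T'=(T\cap[1,i])\cup\big((T\cap(i+k,n+k])-k\big),\qquad A=(T\cap(i,i+k])\bmod k.$$
Then $q_{n+k}(T)=q_n(T')w(A)$, and the profile of $T$ is that of $T'$ with the gaps of $A$ added.

For $1\le j\le i$, we have $j\in T'$ exactly when $j\in T$, and $j\bmod k\in A$ exactly when $j+k\in T$. So $i$ is the least element of $T'$ whose residue lies in $A$, and the map $T\mapsto(T',A)$ is injective. Its domain has probability $1-\theta_k$. The two laws therefore have a common part of mass at least $(1-\theta_k)/\max(1,z_k)\ge1-\varepsilon_k$. $\square$

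**Lemma 2.2.** *If $\mathbf X$ is regenerative, then $z_k\to1$ and $\theta_k\to0$. The convergence is geometric if $\tau$ and $L$ have finite exponential moments.*

**Proof.** Let $u_j$ be the probability that $j$ is a partial sum of independent copies of $L$, with $u_0=1$. The renewal theorem gives $u_j\to1/\mathbb EL$, and the convergence is geometric if $L$ has an exponential moment (Kendall (1959)). Classifying $A$ by the gap that covers a fixed edge of the cycle, we get
$$z_k=\sum_{l\le k}lp_lu_{k-l}.$$
This proves the claims about $z_k$.

Choose $j_0\ge1$ and $a>0$ such that $u_j\ge a$ for $j\ge j_0$. Call the points of $k+(R\cap[1,k])$ *targets*, so that $\theta_k$ is the probability that no target is marked. Let $k+V_0$ be the first mark after $k$. From this mark, aim at the first target at least $j_0$ steps ahead. Given the past, that target is marked with probability at least $a$. If it is not, let $V_1$ be its distance to the next mark, and repeat from that mark. Put $V_b=0$ if the $b$th attempt succeeds or is not made.

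Summing over the position of the preceding mark shows that, for $j,b\ge1$,
$$\mathbb P(V_0=j)\le\mathbb P(\tau=k+j)+\mathbb P(L\ge j),\qquad \mathbb P(V_b=j\mid\text{past})\le\mathbb P(L\ge j).$$
At most $V_b+j_0$ targets are used up at stage $b$. Hence, for every $h$,
$$\theta_k\le(1-a)^h+\mathbb P\Big(|R\cap[1,k]|<\frac k{2\mathbb EL}\Big)+\mathbb P\Big(\sum_{b=0}^h(V_b+j_0)\ge\frac k{2\mathbb EL}\Big).$$
For fixed $h$, the last two terms tend to zero by the law of large numbers and tightness. Thus $\theta_k\to0$. With exponential moments, take $h$ to be a small multiple of $k$ and apply Chernoff's bound to both terms. $\square$

Under (1.3), Lemma 2.1 is useful only when $k$ exceeds $\delta^{-2}$. To reach the scale $\delta^{-1}$, we allow the loop to be made of any subset of the tours.

**Lemma 2.3.** *If (1.3) holds and $n\ge15k$, then $d_{\mathrm{TV}}(Q_{n+k},Q_n\oplus\Lambda_k)\le5\sqrt k\,e^{-\delta k/4}$.*

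**Proof.** Here $w(A)=\delta^{|A|}(1-\delta)^{k-|A|}$, $z_k=1-(1-\delta)^k\le1$ and
$$g(z):=\mathbb Ez^L=\frac{\delta z}{1-(1-\delta)z}.$$
Let $N=\lceil10\delta k\rceil$, and let $\mu_0$ be the law of the multiset of $N$ independent tour lengths $L_1,\dots,L_N$. Define a measure $\mu_1$ by giving weight $w(A)$ to each $A$ with $1\le|A|\le N$ and adding $N-|A|$ independent tour lengths to its gaps. Its mass is $\mathbb P(1\le J\le N)$, where $J\sim\mathrm{Bi}(k,\delta)$.

The number of $j$-point subsets of the cycle having $c_l$ gaps of length $l$, for each $l$, is $k(j-1)!/\prod_lc_l!$. It follows that the density $W=d\mu_1/d\mu_0$ is
$$W=k\sum_{B}\frac{(|B|-1)!\,(N-|B|)!}{N!}=k\int_0^1[z^k]\prod_{i=1}^N(1-x+xz^{L_i})\,\frac{dx}x.\tag{2.1}$$
The sum runs over $B\subset\{1,\dots,N\}$ with $\sum_{i\in B}L_i=k$, and $[z^k]$ extracts the coefficient of $z^k$.

We estimate $\mathbb EW^2=\int W\,d\mu_1$. Fix $A$ with gaps $l_1,\dots,l_j$, and write $y=1-g(z)$. The average of (2.1) over the other $N-j$ lengths is $k[z^k]h(z)$, where
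$$h(z)=\int_0^1\Big\{(1-xy)^{N-j}\prod_{i=1}^j\big(1-x(1-z^{l_i})\big)-1\Big\}\frac{dx}x.$$
Observe that
$$b_l(z):=\frac{1-z^l}y=(1+z+\dots+z^{l-1})(1-(1-\delta)z)$$
is a polynomial of degree at most $l$, with $[z^l]b_l=-(1-\delta)$. Put $H(v,z)=(1-v)^{N-j}\prod_i(1-vb_{l_i}(z))$. On the disc $|z|\le1/(1+\delta)$ we have $|g|\le1/2$, and the substitution $v=xy$ gives
$$h(z)=\int_0^1\frac{H(v,z)-1}v\,dv-\log y-\int_y^1\frac{H(v,z)}v\,dv,\tag{2.2}$$
the last integral being taken along a segment.

Since $\sum_il_i=k$, the coefficient of $z^k$ in the first term of (2.2) is
$$(1-\delta)^j\int_0^1v^{j-1}(1-v)^{N-j}\,dv\le2^{-j}+2^{j-N}.$$
In the second term it is $(1-(1-\delta)^k)/k\le1/k$. For the third, write $v=1-ug$ with $0\le u\le1$. Then $|v|\ge1/2$, $|1-v|\le1/2$ and
$$|1-vb_l(z)|=\frac{|-(1-u)g+(1-ug)z^l|}{|1-g|}\le3.$$
The third term is thus bounded by $3^j2^{j-N}$ on the disc. By Cauchy's estimate, its coefficient has modulus at most $e^{\delta k}6^j2^{-N}$.

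Now sum over $A$, using $\mathbb Et^J\le e^{(t-1)\delta k}$ and $2^{-N}\le e^{-6.9\delta k}$. We obtain
$$\mathbb EW^2\le\mathbb EW+k\,\mathbb E\big(2^{-J}+2^{J-N}+e^{\delta k}6^J2^{-N}\big)\le\mathbb EW+3ke^{-\delta k/2}.$$
Also, $1-\mathbb EW=\mathbb P(J=0)+\mathbb P(J>N)\le2e^{-\delta k}$. Therefore
$$\mathbb E(W-1)^2\le5ke^{-\delta k/2}.\tag{2.3}$$

Let $A\sim\Lambda_k$, and let $L_1',L_2',\dots$ be independent tour lengths, independent of $A$. Since $\Lambda_k\ge w$, (2.3) yields a coupling with the following property. Except with probability $\sqrt{5k}\,e^{-\delta k/4}$, we have $|A|\le N$, and $L_1,\dots,L_N$ is a permutation of the gaps of $A$ together with $L'_1,\dots,L'_{N-|A|}$.

Continue both sequences with the same fresh tour lengths, and give them the same independent $\tau$. The two profiles then agree provided that $\tau+L_1+\dots+L_N\le n+k$. This last condition fails with probability
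$$\mathbb P(\mathrm{Bi}(n+k,\delta)\le N)\le2^Ne^{-8\delta k}\le2e^{-\delta k}.$$
Adding the two errors proves the lemma. $\square$

The next two lemmas will absorb the short path in Theorem 1.1. Let $I_x$ be the unit mass at $x$ and $I=I_0$. For a signed measure $W$ on $\mathbb R$, let $\|W\|$ be its total variation norm and $|W|_{\mathrm K}=\sup_x|W(-\infty,x]|$. Note that $|WV|_{\mathrm K}\le|W|_{\mathrm K}\|V\|$.

**Lemma 2.4.** *For every distribution $F$ on $\mathbb R$ and every $m\ge2$, there is a distribution $U$ such that*
$$|(U-I)F^m|_{\mathrm K}\le\frac Cm,\qquad \mathbb E\rho(Z-Z')^2\le\frac{C\log^2m}m.\tag{2.4}$$
*Here $\rho(x)=\|(I_x-I)F^mU\|$, and $Z,Z'$ are independent with law $F$. The function $\rho$ is even, subadditive and bounded by $2$.*

**Proof.** We combine a simple form of Arak's inverse principle for concentration functions (Arak and Zaitsev (1988), Chapter II) with the entropy method of Kaimanovich and Vershik (1983); see also Benjamini *et al.* (2015).

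The last assertion is immediate. For (2.4), put $d=\lceil\log_2m\rceil$ and $q=8d/m$. We may assume that $m$ is so large that $q\le1/4$.

Let $\gamma(h)=\sup_xF^m[x,x+h]$, and fix $h=\inf\{t\ge0:\gamma(t)\ge3/m\}$. By right continuity, $\gamma(h)\ge3/m$. Let $U$ be uniform on $[0,h]$, with $U=I$ if $h=0$. If $h>0$, then $\gamma(h)\le2\gamma(h/2)\le6/m$. This gives the first inequality.

For $v=(v_1,\dots,v_j)$, $j\ge0$, let
$$\Sigma(v)=\Big\{\sum_ie_iv_i:e_i\in\{-1,0,1\}\Big\}+[-h,h].$$
We claim that $\mathbb P(Z-Z'\notin\Sigma(v))\le q$ for some $v$ with $j<d$. Suppose not. Examine $m$ independent pairs $(Z_i,Z_i')$ in turn. Select a pair if its difference lies outside $\Sigma(v)$, where $v$ lists the differences selected so far, and stop selecting after $d$ pairs. Fewer than $d$ are selected with probability at most
$$\mathbb P(\mathrm{Bi}(m,q)<d)\le2^de^{-mq/2}\le1/m.$$
Now choose one member of every pair by a fair coin. The sum of the chosen members has law $F^m$. If $d$ pairs were selected, then the $2^d$ outcomes of their coins give sums more than $h$ apart, as one sees from the last coin at which two outcomes differ. Hence $\gamma(h)\le2^{-d}+1/m\le2/m$, a contradiction.

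By Fubini's theorem, we can now write $F=(1-q)F_1+qF_2$ with distributions $F_1,F_2$, where $F_1$ is carried by a translate of $\Sigma(v)$. Let $H_i$ be the entropy of $F_1^iU$, differential if $h>0$ and discrete if $h=0$. This law is carried by at most $(2i+1)^d$ intervals of length $(2i+1)h$. Thus, for $m'=\lfloor m/2\rfloor$,
$$H_{m'}-H_0\le(d+1)\log(2m'+1).$$
So $H_{i+1}-H_i\le Cm^{-1}\log^2m$ for some $i<m'$. This increment is the $F_1$-average over $x$ of the relative entropy of $I_xF_1^iU$ with respect to $F_1^{i+1}U$. Pinsker's inequality, the triangle inequality and contraction under convolution give
$$\iint\|(I_x-I_{x'})F_1^{m'}U\|^2\,F_1(dx)F_1(dx')\le Cm^{-1}\log^2m.$$
In the binomial expansion of $F^m$, the terms with fewer than $m'$ factors $F_1$ have total weight at most $2q$. Hence $\rho(x)\le\|(I_x-I)F_1^{m'}U\|+4q$. Replacing $F_1$ by $F$ in the double integral costs at most $8q$, and (2.4) follows. $\square$

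**Lemma 2.5.** *Let $M\ge8$, and let $\rho$ be given by Lemma 2.4 for $F$ and $m=\lfloor M/4\rfloor$. If $\xi\sim B$ and $\zeta\sim F$ are defined on the same probability space, then*
$$d_{\mathrm K}(BF^{M-1},\mathcal D)\le C\big\{(\mathbb E\rho(\xi-\zeta))^2+M^{-2/3}\big\}.$$

**Proof.** Put $\eta=\mathbb E\rho(\xi-\zeta)$. Then $\|(B-F)F^mU\|\le\eta$, so
$$|(B-F)^2F^{2m}|_{\mathrm K}\le\eta^2+4|(I-U^2)F^{2m}|_{\mathrm K}\le\eta^2+C/M.\tag{2.5}$$
The distribution $H=F+(B-F)/M$ satisfies $H^M=\mathbb E(B^JF^{M-J})$, where $J\sim\mathrm{Bi}(M,1/M)$. Expand the sequence $j\mapsto B^jF^{M-j}$ by the discrete Taylor formula. Since $\mathbb EJ=1$, the linear term cancels and
$$H^M-BF^{M-1}=\mathbb E\sum_{i=0}^{J-2}(J-1-i)(B-F)^2B^iF^{M-2-i}.$$
On $\{J\le M/2\}$, we apply (2.5) to each term. The complement contributes at most $4\mathbb E(J^2;J>M/2)\le8\mathbb EJ^3/M$. As $\mathbb EJ^3\le5$, we get $d_{\mathrm K}(H^M,BF^{M-1})\le C(\eta^2+1/M)$. It remains to apply (1.1) to $H^M$. $\square$

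## 3. Proofs of the main results

**Proof of (1.4) and (1.5).** We allow loops of different lengths $k_1,\dots,k_m$, since these are needed later. With $n_j=r+k_1+\dots+k_j$, the triangle inequality gives
$$d_{\mathrm{TV}}(Q_{n_m},Q_r\oplus\Lambda_{k_1}\oplus\dots\oplus\Lambda_{k_m})\le\sum_{j=1}^md_{\mathrm{TV}}(Q_{n_j},Q_{n_{j-1}}\oplus\Lambda_{k_j}).\tag{3.1}$$
Couple the marks of the long path with those of the short path and the loops so that the profiles differ with probability equal to the left-hand side.

Given the marks, the initial piece, the complete tours and the final piece of a path are independent. The law of each depends only on its type and length. Fill in the short path and the loops according to these laws. If the profiles agree, fill in the long path with the same pieces, using a matching of equal lengths determined by the marks. Otherwise, fill it in independently.

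All marginal laws are then correct, and agreement of the profiles makes the long path a permutation of $\mathbf Y$. Lemmas 2.1–2.3 give the stated bounds. Under (1.3), we have $z_k\le1$, and the pairs $\{i,i+k\}$, $i\le k$, are disjoint, so $\varepsilon_k=(1-\delta^2)^k$. $\square$

To dispose of divisibility, we use the following *three-length decomposition*. Given $n'$ and $M$, let $k$ be an integer nearest to $n'/(6M)$ and put $b=n'-6Mk$, so $|b|\le3M$. Then $n'$ is the sum of $M+b^-$ terms $k-1$, of $4M-|b|$ terms $k$, and of $M+b^+$ terms $k+1$. There are $6M$ terms, and each of the three values occurs at least $M$ times.

**Proof of (1.6).** Assume that $n\ge2$, and let $K=\lceil20\ell_\delta(n)\rceil$. For $K\le j\le n$,
$$\min\{(1-\delta^2)^j,\,5\sqrt j\,e^{-\delta j/4}\}\le5n^{-2},\qquad(1-\delta)^j\le n^{-2},\qquad\delta j\ge1.\tag{3.2}$$
For $\delta\ge3/4$, this follows from $1-\delta^2\le(1-\delta)^{1/2}$. For $\delta<3/4$, we have $\log(1/(1-\delta))\le2\delta$ and hence $\delta j\ge10\log n$.

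Set $r=60K$ and $M=\lfloor n/(192K)\rfloor$. We may assume that $M\ge150$, since otherwise (1.6) is trivial. Apply the three-length decomposition to $n'=n-3rM$. As $12KM\le n'<12KM+192K$, we have $2K\le k\le3K$. In particular, $r\ge15(k+1)$ and $n'\ge30r$.

Start with a path of length $r$. Add first the $6M$ short loops, then $M+1$ loops of length $r$ and $M-1$ loops of length $2r$. The total length is $n$, and Lemmas 2.1 and 2.3 both apply at every step. Put
$$F=G_rG_{2r},\qquad B=(\mathcal LS_r)G_r^2.$$
By (3.1) and (3.2), $\mathcal LS_n$ is within total variation distance $5/n$ of the convolution of $BF^{M-1}$ with powers of $G_{k-1}$, $G_k$ and $G_{k+1}$, each of exponent at least $M$. By (1.1),
$$d_{\mathrm K}(\mathcal LS_n,\mathcal D)\le d_{\mathrm K}(BF^{M-1},\mathcal D)+CM^{-2/3}.\tag{3.3}$$

Let $\rho$ be as in Lemma 2.5. For $j\in\{r,2r\}$, let $Y_j,Y_j'$ be independent with law $G_j$. Because $G_j$ is a factor of $F$, the variable $Y_j-Y_j'$ is a difference of two variables, each distributed as $Z-Z'$ in (2.4). Subadditivity gives
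$$\mathbb E\rho(Y_j-Y_j')^2\le CM^{-1}\log^2M.\tag{3.4}$$

Let $T_j$ denote the partial sums of $f$ along an independent chain with $X_1\sim\nu$. The mark at time $j$ is independent of the first $j$ states and of the earlier marks. So $T_j$ has the law of the sum over a $j$-loop conditioned on $0\in A$. By rotation invariance, this conditioning changes the law of the gaps by the density $|A|/\mathbb E|A|$. Its second moment is at most $1+1/(\delta j)\le2$. By (3.4) and the Cauchy–Schwarz inequality,
$$\mathbb E\rho(T_j-Y_j)\le CM^{-1/2}\log M,\qquad j=r,2r.$$

By (1.3), the state of this chain at time $r+1$ is within total variation distance $(1-\delta)^r\le n^{-2}$ of stationarity. So there is a copy $S$ of $S_r$, independent of the $Y$'s, with $\mathbb P(S\ne T_{2r}-T_r)\le n^{-2}$. With all the $Y$'s independent, take
$$\xi=S+Y_r+Y_r'\sim B,\qquad\zeta=Y_{2r}+Y_r'\sim F.$$
Except with probability $n^{-2}$, we have $\xi-\zeta=(T_{2r}-Y_{2r})-(T_r-Y_r)$. Therefore $\mathbb E\rho(\xi-\zeta)\le CM^{-1/2}\log M$. Lemma 2.5 now bounds the right-hand side of (3.3) by $CM^{-2/3}$, which proves (1.6). $\square$

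The proof of (1.7) rests on the obstruction behind the lower bounds of Meshalkin (1961) and Arak (1982). The variance of an integer-valued infinitely divisible law can fall below its mean only through a shift, and that shift must be an integer. We need a version that loses no logarithm.

**Lemma 3.1.** *There are absolute constants $c_0>0$ and $\sigma_0$ with the following property. Let $\sigma\ge\sigma_0$, and let $S$ be integer-valued with $\operatorname{Var}S\le\sigma^2$. Suppose that, for some $\lambda\in\mathbb R$ and $\kappa\in[\sigma^{-2},2\sigma^{-2}]$, the function $\Phi(t)=\log\mathbb Ee^{itS}$ satisfies*
$$\Big|\Phi(t)-\lambda(e^{it}-1)+\frac\kappa2(e^{it}-1)^2\Big|\le\sigma^{-5},\qquad|t|\le1/\sigma.\tag{3.5}$$
*Then $d_{\mathrm K}(\mathcal LS,\mathcal D)\ge c_0\sigma^{-4}$.*

**Proof.** We take $c_0$ small and $\sigma_0=1/c_0$. All implied constants are absolute and do not depend on $c_0$. Suppose that $D\in\mathcal D$ has characteristic function $e^\Psi$ and that $d_{\mathrm K}(\mathcal LS,D)\le\epsilon:=c_0\sigma^{-4}$.

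We first show that $D$ is nearly a lattice law. Compare the atoms at the integers within $c_0^{-1/3}\sigma^2$ of $\mathbb ES$, and use Chebyshev's inequality for the rest. This gives
$$\vartheta:=D(\mathbb R\setminus\mathbb Z)=O(c_0^{2/3}\sigma^{-2}).$$
An infinitely divisible law with an atom has no Gaussian part and has a finite Lévy measure (Sato (1999), Theorem 27.4). Hence
$$\Psi(t)=iat+\int(e^{itx}-1)\,\Pi(dx)$$
with $\Pi$ finite. Put $\eta=\Pi(\mathbb R\setminus\mathbb Z)$ and $\eta'=\min(\eta,1)$. Modulo $1$, $D$ has a compound Poisson factor whose nonzero jumps have total rate $\eta'$. That factor has mass at most $1-\eta'e^{-\eta'}$ at zero and at most $1-e^{-\eta'}$ elsewhere. Convolution cannot increase the largest atom, so $1-\vartheta\le1-\eta'/e$. Consequently
$$\eta=O(c_0^{2/3}\sigma^{-2})\qquad\text{and}\qquad a\in\mathbb Z,\tag{3.6}$$
the latter because $D\{a+\mathbb Z\}\ge e^{-\eta}>\vartheta$.

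Next, we show that every smooth $\psi$ supported in $[-1,1]$ satisfies
$$\int\psi(t)(\Psi-\Phi)(t/\sigma)\,dt=O(\epsilon\|\psi\|_{C^1}).\tag{3.7}$$
Let $\varphi$ and $\varphi_D$ be the characteristic functions of the images of $\mathcal LS$ and $D$ under $x\mapsto(x-\mathbb ES)/\sigma$. On $[-1,1]$, we have $|\varphi|\ge1/2$ and $|\varphi'|\le1$. Integration by parts on $[-\epsilon^{-1/3},\epsilon^{-1/3}]$, with Chebyshev's inequality outside, gives $\varphi_D-\varphi=O(\epsilon^{2/3})$ on $[-1,1]$. Thus
$$(\Psi-\Phi)(t/\sigma)=\frac{\varphi_D(t)-\varphi(t)}{\varphi(t)}+O(\epsilon^{4/3}).$$
Let $v(x)=\int e^{itx}\psi(t)/\varphi(t)\,dt$. Another integration by parts bounds the contribution of the first term to (3.7) by $\epsilon\|v'\|_1$. Plancherel's identity gives $\|v'\|_1\le C(\|v'\|_2+\|xv'\|_2)\le C\|\psi\|_{C^1}$, and (3.7) follows.

Let $\chi$ be the square of the characteristic function of a fixed smooth symmetric density supported in $[-1/2,1/2]$. Then $0\le\chi\le1$ and $\chi(0)=1$. For $j=1,2$, we can write
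$$\sigma^{-2j}x^j(x-1)^j\chi(x/\sigma)=\int e^{itx/\sigma}\psi_j(t)\,dt,$$
where $\psi_j$ is supported in $[-1,1]$ and $\|\psi_j\|_{C^1}=O(1)$. The left-hand side vanishes at $x=0$ and $x=1$. Its derivative at $0$ is $-\sigma^{-2}$ for $j=1$ and $0$ for $j=2$. Put $A_j=\int x^j(x-1)^j\chi(x/\sigma)\,\Pi(dx)$. Since $\sigma^{-5}\le\epsilon$, (3.5) and (3.7) yield
$$a=A_1+\kappa\chi(2/\sigma)+O(c_0\sigma^{-2}),\qquad A_2=-2\kappa\chi(2/\sigma)+O(c_0).$$
The number $y=x(x-1)$ satisfies $0\le y\le y^2$ for integer $x$, and $-1/4\le y\le y^2+1/4$ for all real $x$. So $-\eta\le A_1\le A_2+\eta$, and
$$\sigma^{-2}\big(\tfrac12-O(c_0^{2/3})\big)\le a\le O(c_0).$$
For small $c_0$ this gives $0<a<1$, contradicting (3.6). $\square$

**Proof of (1.7).** The example is a version of the classical count of long runs (see Barbour *et al.* (1992)). Put $T=n\delta$ and
$$K=1+\Big\lfloor\frac{\log T}{2\log(1/(1-\delta))}\Big\rfloor,\qquad\sigma=(n/K)^{1/6},\qquad p=\frac1{K\sigma^4},$$
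with $K=1$ if $\delta=1$. Then $K\ge\ell_\delta(T)/3$, $(1-\delta)^{K-1}\ge T^{-1/2}$ and $n/K\ge T/(1+\log T)$. For large $T$, we also have $K\delta\ge1/2$, and hence
$$a:=\frac p{\delta(1-\delta)^{K-1}}\le(K\delta)^{-1/3}T^{-1/6}\le1.$$

On $\{0,1,\dots,K\}$, let $\nu=(1-a)I_0+aI_1$ and $P(x,\cdot)=\delta\nu+(1-\delta)I_{x^+}$. Here $x^+=x+1$ for $1\le x<K$, and $0^+=K^+=0$. Let $S_n$ count the visits of the stationary chain to $K$.

A visit requires a regeneration into state $1$, followed by $K-1$ steps without regeneration. So each event $\{X_i=K\}$ has probability $p$. Such events are disjoint at distinct times less than $K$ apart, and mutually independent at times at least $K$ apart. Consequently, $Z_j(v)=\mathbb E(1+v/p)^{S_j}$ is the sum of $v^{|B|}$ over all $B\subset\{1,\dots,j\}$ with spacings at least $K$. It satisfies
$$Z_j=Z_{j-1}+vZ_{j-K}\quad(j\ge1),\qquad Z_j=1\quad(j\le0).$$

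The ratios $r_j=Z_j/Z_{j-1}$ obey $r_j=1+v/(r_{j-1}\cdots r_{j-K+1})$. For $|v|\le1/(4K)$, induction gives $|r_j-1|\le1/(2K)$, because $(1-1/(2K))^{K-1}\ge1/2$. So $\log Z_n$ is analytic and bounded by $n/K$ on that disc. By Cauchy's estimates,
$$\log Z_n(v)=nv-\tfrac12bv^2+O(nK^2|v|^3),\qquad|v|\le1/(8K),$$
where $b=\#\{(i,j)\in\{1,\dots,n\}^2:|i-j|<K\}\in[nK,2nK]$.

Substitute $v=p(e^{it}-1)$ with $|t|\le1/\sigma$. The remainder is $O(\sigma^{-9})$, so (3.5) holds for large $T$ with $\lambda=np=\sigma^2$ and $\kappa=bp^2\in[\sigma^{-2},2\sigma^{-2}]$. Also, $\operatorname{Var}S_n=\lambda-\kappa\le\sigma^2$. Lemma 3.1 gives $d_{\mathrm K}(\mathcal LS_n,\mathcal D)\ge c_0(K/n)^{2/3}$, as required. $\square$

**Proof of Theorem 1.3.** Consider the classes of the equivalence relation generated by linking, and let $\pi$ be the stationary law.

Suppose first that some class $E_0$ differs from $E$, and let $g$ be its indicator. All predecessors $x$ of a state $y$ are linked, so $f(y)=g(y)-g(x)$ is well defined. Extending the chain to time $0$, we get $S_n=g(X_n)-g(X_0)$. The probabilities $\mathbb P(S_n=1)=\mathbb P(S_n=-1)$ have Cesàro limit $\pi(E_0)(1-\pi(E_0))>0$. Along a subsequence, $\mathcal LS_n$ therefore converges to a nondegenerate law with bounded support. Such a law is not infinitely divisible. Since $\mathcal D$ is weakly closed, (1.8) fails.

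Now suppose that there is only one class. Linked states lie in the same cyclic class, so the chain is aperiodic. Fix a state $o$ and take $s=\mathbf 1_{\{o\}}$ and $\nu=P(o,\cdot)$ in (1.2). The chain is then regenerative. We show that a long path and a long loop have nearly the same occupation counts in law.

These counts lie in the group $\mathbb G$ of finitely supported functions $E\to\mathbb Z$, with basis $\{e_x\}$. For $v\in\mathbb G$, let $l(v)$ be the sum of its coordinates. Let $\beta_n$ be the law of the counts of the first $n$ states in a sequence of independent tours, given that a tour ends at time $n$. The set
$$\Gamma=\{v\in\mathbb G:\|I_v\beta_{n-l(v)}-\beta_n\|\to0\}$$
is a subgroup, by the triangle inequality and translation invariance of the norm.

Let $\gamma$ be a tour with probability $q>0$ and count vector $v$. Consider the event that a tour ends at $n$ and the first tour is $\gamma$. The law of the counts, restricted to this event, is $qu_{n-l(v)}I_v\beta_{n-l(v)}$. By exchangeability, the indicator that the first tour is $\gamma$ can be replaced by the proportion of completed tours equal to $\gamma$. This proportion tends to $q$ almost surely. Hence
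$$\|qu_{n-l(v)}I_v\beta_{n-l(v)}-qu_n\beta_n\|\to0,$$
and the renewal theorem shows that $v\in\Gamma$.

For a possible path $o,x_1,\dots,x_j=x$, let $g(x)$ be the image of $e_{x_1}+\dots+e_{x_j}$ in $\mathbb G/\Gamma$. This does not depend on the path, because a fixed continuation from $x$ to $o$ turns any such path into a sequence of tours. If $P(x,y)>0$, then $g(y)=g(x)+e_y$ modulo $\Gamma$. Linked states thus have the same value of $g$, so $g$ is constant. It follows that every $e_y$ lies in $\Gamma$, that is, $\Gamma=\mathbb G$.

Given its initial and final pieces, a path of length $n$ that visits $o$ has count law $I_v\beta_{n-l(v)}$, where $v$ is the count vector of those pieces. They are tight as $n$ varies. Indeed, $\tau<\infty$, and the probability of a given final piece is at most the probability that it is a proper prefix of a tour; these bounds sum to $\mathbb EL$.

The same representation holds for an $n$-loop, given the tour that covers a fixed edge. That tour equals $\gamma$ with probability at most $l(v)q/z_n$, so it too is tight. Both count laws are therefore asymptotic to $\beta_n$, and
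$$\sup_fd_{\mathrm{TV}}(\mathcal LS_n,G_n)\to0.\tag{3.8}$$

Finally, fix $M$ and apply the three-length decomposition to $n$. Use (3.1) with a path of length $k+1$ in place of one of the $(k+1)$-loops, and then use (3.8) to replace that path by a loop. By Lemmas 2.1 and 2.2, the total error tends to zero as $n\to\infty$, uniformly in $f$. What remains is a product of three convolution powers, each of exponent at least $M$. By (1.1),
$$\limsup_{n\to\infty}\ \sup_fd_{\mathrm K}(\mathcal LS_n,\mathcal D)\le CM^{-2/3}.$$
Letting $M\to\infty$ proves (1.8). $\square$
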